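\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\re}{\mathop{\mathrm{Re}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Mahler measure of a sum of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every degree, the best constant in the triangle inequality for the Mahler measure, a problem studied by Mahler \cite{Mahler61, Mahler64}, Duncan \cite{Duncan}, and Arestov \cite{Arestov}. We also find the best constant in several variables and, for one variable and even degree, for any number of summands.
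\end{abstract}

\maketitle

\section{Introduction}
Let $\lambda$ denote the Haar probability measure on the unit torus $\TT^d$. The Mahler measure of a non-zero rational function $P\in\C(z_1,\dots,z_d)$ is
\[M(P):=e^{\m(P)},\qquad \m(P):=\int_{\TT^d}\log|P|\,d\lambda,\]
and we set $M(0)=0$. In one variable, Jensen's formula reads
\[M\Big(c\prod_{j}(z-\alpha_j)\Big)=|c|\prod_j\max\{1,|\alpha_j|\}.\]
The measure is multiplicative, and this accounts for much of its usefulness as a height. Its behavior under addition is harder to describe. Let $\PP_n$ be the space of complex polynomials of degree at most $n$ in one variable, and let $\kappa_n$ be the least constant such that
\begin{equation}\label{eq:triangle}
M(f+g)\leq\kappa_n\big(M(f)+M(g)\big)\qquad\text{for all } f,g\in\PP_n.
\end{equation}

The study of $\kappa_n$ goes back to 1961, when Mahler \cite{Mahler61} proved that $\kappa_n\leq 2^n$, with diophantine approximation in mind. He returned to the problem in \cite{Mahler64} and lowered the base of the exponential below $1.91$. Duncan \cite{Duncan} gave the bound $\kappa_n\leq\binom{2n}{n}^{1/2}$. The best estimates known to us are due to Arestov \cite{Arestov} (see also the account in \cite[Section 4]{DM}), who showed that, for $n\geq 6$,
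\begin{equation}\label{eq:Arestov}
\tfrac12\,\delta^n\leq\kappa_n\leq\tfrac12\,40^{n/6},\qquad \delta=1.7916\ldots,\qquad 40^{1/6}=1.8493\ldots.
\end{equation}
The number $\delta$ is itself a Mahler measure, which appears in the work of Boyd \cite{Boyd92} on factors of polynomials. Namely,
\begin{equation}\label{eq:delta}
\log\delta=\m\left(y+\frac{1-x}{1+x}\right)=\frac{2}{\pi}L(\chi_{-4},2),
\end{equation}
where $\chi_{-N}$ denotes the odd quadratic character of conductor $N$.

In this note we compute $\kappa_n$. More precisely, we find the maximum of $M(f+g)$ when both $M(f)$ and $M(g)$ are prescribed. For $n\geq1$ and $a,b\geq0$, set
\[\Pi_{n,k}(a,b):=\prod_{j=1}^k\left|a^{1/n}+b^{1/n}e^{i\pi(k+1-2j)/n}\right|,\qquad K_n:=\Pi_{n,\lfloor n/2\rfloor}\,\Pi_{n,\lceil n/2\rceil}.\]

\begin{thm}\label{thm:main}
For $f,g\in\PP_n$, we have
\begin{equation}\label{eq:main}
M(f+g)\leq K_n\big(M(f),M(g)\big).
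\end{equation}
Equality holds for
\begin{equation}\label{eq:extremal}
f=ca(1+\xi z)^n,\qquad g=(-1)^kcb(1-\xi z)^n,
\end{equation}
where $a,b>0$, $|c|=|\xi|=1$, and $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. If $n\geq2$ and $fg\neq0$, there are no other cases of equality. Moreover,
\[\kappa_n=\frac{K_n(1,1)}{2}=\begin{cases}
\displaystyle 2^{n-1}\prod_{j=1}^N\cos^2\frac{(N+1-2j)\pi}{2n} & n=2N,\\[3ex]
\displaystyle 2^{n-1}\prod_{j=1}^N\cos^2\frac{j\pi}{2n} & n=2N+1,
\end{cases}\]
and $\kappa_n\sim\frac12\delta^n$ as $n\to\infty$.
\end{thm}

Thus the lower bound in \eqref{eq:Arestov} is asymptotically exact. The values of $\kappa_n$ for $n=1,\dots,6$ are
\[1,\quad 2,\quad 3,\quad 3+2\sqrt2,\quad 5+2\sqrt5,\quad 18.\]

\begin{rem}
Theorem \ref{thm:main} describes all the triples of measures that can occur. By symmetry, suppose that $0<a,b\leq c$. Then there are $f,g\in\PP_n$ with $(M(f),M(g),M(f+g))=(a,b,c)$ if and only if $c\leq K_n(a,b)$. Indeed, $M$ is continuous on $\PP_n$, the pairs with $M(f)=a$ and $M(g)=b$ form a connected set, and $M(f+g)$ takes the values $|a-b|$ and $K_n(a,b)$ on this set.
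\end{rem}

The problem that Mahler considers in \cite{Mahler64} involves $r\geq2$ polynomials at once. Let
\[C(n,r):=\sup\frac{\sum_{h=1}^r\sum_{k=1}^rM(f_h-f_k)}{\sum_{h=1}^rM(f_h)},\]
the supremum being over $f_1,\dots,f_r\in\PP_n$, not all zero, so that $C(n,2)=2\kappa_n$. Mahler's estimate gives $C(n,r)\leq2(r^2-r)(1.91)^n$. We obtain the asymptotic value of this constant.

\begin{thm}\label{thm:differences}
We have
\[2\sqrt{\lfloor r^2/4\rfloor}\,\kappa_n\leq C(n,r)\leq2(r-1)\kappa_n.\]
For fixed $r$ and $n\to\infty$, we have $C(n,r)\sim\sqrt{\lfloor r^2/4\rfloor}\,\delta^n$.
\end{thm}

One may also add more than two polynomials. Let $\kappa_{n,r}$ be the least constant such that
\[M(f_1+\dots+f_r)\leq\kappa_{n,r}\big(M(f_1)+\dots+M(f_r)\big)\qquad\text{for all } f_1,\dots,f_r\in\PP_n,\]
and let
\[\delta_r:=\exp\left(\frac r\pi\int_0^{\pi/r}\log\left(2\cos\frac t2\right)dt\right).\]

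\begin{thm}\label{thm:many}
Let $r\geq2$. For $n$ even, we have
\begin{equation}\label{eq:many}
\kappa_{n,r}=M\Bigg(\sum_{k\equiv n/2\ (\mathrm{mod}\ r)}\binom nk z^k\Bigg).
\end{equation}
For $n$ odd, we have $\delta_r^n/r\leq\kappa_{n,r}\leq\sqrt{\kappa_{n-1,r}\,\kappa_{n+1,r}}$. For fixed $r$ and $n\to\infty$ through all integers, $\kappa_{n,r}\sim\delta_r^n/r$.
\end{thm}

The numbers $\delta_r$ are the constants in Boyd's inequality for a product of $r$ polynomials \cite{Boyd94}. We have $\delta_2=\delta$, while $\log\delta_3=\frac{3\sqrt3}{2\pi}L(\chi_{-3},2)$ is twice the value of $\m(1+x+y)$ found by Smyth \cite{Smyth}.

Finally, we treat several variables. For a vector $\n=(n_1,\dots,n_d)$ of positive integers, let $\kappa(\n)$ be the least constant in \eqref{eq:triangle} for polynomials of degree at most $n_j$ in $z_j$ for each $j$. We write $|\n|=\sum_j n_j$ and $\|\n\|=(\sum_j n_j^2)^{1/2}$.

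\begin{thm}\label{thm:multi}
Let $p=1$ if all the $n_j$ are even, and $p=2$ otherwise. Set
\[F=\prod_{j=1}^d(1+z_j)^{n_j},\qquad G=i^{|\n|+p-1}\prod_{j=1}^d(1-z_j)^{n_j}.\]
If $f$ and $g$ have degree at most $n_j$ in $z_j$ for each $j$, then
\begin{equation}\label{eq:multi}
M(f+g)\leq M\big(M(f)F+M(g)G\big).
\end{equation}
Moreover, $\kappa(\n)=\frac12M(F+G)$, and
\begin{equation}\label{eq:multibounds}
\tfrac12\,\delta^{\|\n\|}\leq\kappa(\n)\leq\exp\left(\sqrt{\pi/8}\,\|\n\|\right).
\end{equation}
\end{thm}

For $\n=(n,\dots,n)$, Defant and Masty{\l}o \cite{DM} proved that $\kappa(\n)\leq\binom{2n}{n}^{d/2}$. In comparison, \eqref{eq:multibounds} gives $\kappa(\n)\leq(1.872)^{n\sqrt d}$, and it shows that $n\sqrt d$ is the correct order of the exponent.

The proof of Theorem \ref{thm:main} rests on the following observation. If all the zeros of $f$ and $g$ lie on the unit circle, then an $n$th root of $f/g$ maps the open unit disk $\D$ into a half-plane. Hence $1+f/g$ splits into $n$ factors, each of which can be estimated sharply by the mean value property. This step is an explicit case of Littlewood's subordination principle \cite{Littlewood}. No such factorization is available for more summands, and there we count zeros by means of a theorem of P\'olya and Schoenberg \cite{PS}.

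The paper is arranged as follows. Section \ref{sec:elementary} contains two inequalities for the products defining $K_n$, and Section \ref{sec:preliminary} collects the facts that we need about integral means and zeros. Theorems \ref{thm:main}, \ref{thm:differences}, and \ref{thm:many} are proved in Section \ref{sec:one}, and Theorem \ref{thm:multi} in Section \ref{sec:multi}.

\section{Two elementary inequalities}\label{sec:elementary}

Fix $n\geq1$ and $a,b\geq0$, and write $A=a^{1/n}$ and $B=b^{1/n}$. For $1\leq k\leq\lceil n/2\rceil$, the set
\[\Theta_k:=\left\{\frac{(k+1-2j)\pi}{n}:1\leq j\leq k\right\}\]
is symmetric about $0$ and contained in $(-\frac\pi2,\frac\pi2)$.

\begin{lem}\label{lem:progression}
For $a,b>0$ and $x\in\R$, we have
\[\prod_{\phi\in\Theta_k}\left|Ae^{ix}+Be^{i\phi}\right|\leq\Pi_{n,k}(a,b),\]
with equality if and only if $e^{ix}=1$.
\end{lem}
\begin{proof}
By the inequality between the geometric and arithmetic means,
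\[\left|Ae^{ix}+Be^{i\phi}\right|\left|Ae^{ix}+Be^{-i\phi}\right|\leq A^2+B^2+2AB\cos x\cos\phi\leq\left|A+Be^{i\phi}\right|^2.\]
Since $\cos\phi>0$, the second inequality is strict unless $\cos x=1$. It remains to multiply over $\phi\in\Theta_k$.
\end{proof}

Consider the means
\[\mathcal A_1(a,b):=\frac{a+b}2,\qquad\mathcal A_n(a,b):=\left(\frac{a^{2/n}+b^{2/n}}2\right)^{n/2}\quad(n\geq2).\]
They are non-increasing in $n$ and tend to $\sqrt{ab}$. By Dini's theorem, the convergence is uniform for $a,b\in[0,1]$.

\begin{lem}\label{lem:means}
For $a,b,u,v\geq0$, we have
\begin{equation}\label{eq:swap}
K_n(au,bv)K_n(av,bu)\leq\mathcal A_n(a,b)^2K_n(u,v)^2
\end{equation}
and
\begin{equation}\label{eq:means}
K_n(1,1)\sqrt{ab}\leq K_n(a,b)\leq K_n(1,1)\mathcal A_n(a,b).
\end{equation}
\end{lem}
\begin{proof}
For $n=1$ we have $K_1(a,b)=a+b$, and \eqref{eq:swap} holds because the two factors on its left-hand side add up to $(a+b)(u+v)$. For $n\geq2$, put $U=u^{1/n}$ and $W=v^{1/n}$. Whenever $\cos\phi\geq0$,
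\begin{align*}
\left|AU+BWe^{i\phi}\right|\left|AW+BUe^{i\phi}\right|&\leq\frac{A^2+B^2}2(U^2+W^2)+2ABUW\cos\phi\\
&\leq\frac{A^2+B^2}2\left|U+We^{i\phi}\right|^2.
\end{align*}
Multiplying over the $n$ angles that occur in $K_n$ gives \eqref{eq:swap}. The upper bound in \eqref{eq:means} is the case $u=v=1$, and the lower bound follows from $|A+Be^{i\phi}|^2\geq AB|1+e^{i\phi}|^2$.
\end{proof}

\section{Some preliminary results on integral means and zeros}\label{sec:preliminary}

Every non-zero $f\in\PP_n$ can be written as
\begin{equation}\label{eq:factor}
f=c\,\ell_1\cdots\ell_n,\qquad|c|=M(f),\qquad\ell_j\in\{1+\xi_jz,\ z+\xi_j\},\qquad|\xi_j|\leq1.
\end{equation}
For $z\in\TT$ we have $|z+\xi|=|1+\overline\xi z|$, and the function $\xi\mapsto\log|1+\xi z|$ on $\D$ is the Poisson integral of its boundary values. Therefore there is a probability measure $\sigma_f$ on $\TT$ such that
\begin{equation}\label{eq:sigma}
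\log|f(z)|=\m(f)+n\int_\TT\log|1+\xi z|\,d\sigma_f(\xi)\qquad(z\in\TT).
\end{equation}
This formula reduces the estimation of convex means to the case of linear polynomials. The extremal function for a quotient is
\[\tau(z):=\log\left|\frac{1+z}{1-z}\right|.\]

\begin{lem}\label{lem:convex}
Let $\Phi:\R\to\R$ be convex and Lipschitz. For non-zero $f,g\in\PP_n$, we have
\[\int_\TT\Phi\big(\log|f/g|\big)\,d\lambda\leq\int_\TT\Phi\big(\m(f)-\m(g)+n\tau\big)\,d\lambda.\]
\end{lem}
\begin{proof}
Let $\Psi(s)=\Phi(\m(f)-\m(g)+ns)$. By \eqref{eq:sigma} and Jensen's inequality for $\sigma_f\times\sigma_g$, it suffices to prove that $\int\Psi(t)\,d\lambda\leq\int\Psi(\tau)\,d\lambda$ for $t(z)=\log\left|\frac{1+\xi z}{1+\eta z}\right|$ with $\xi,\eta\in\TT$. After a rotation, $\xi=e^{-i\phi}$ and $\eta=e^{i\phi}$ with $0\leq\phi\leq\pi$. Then
\begin{equation}\label{eq:tanh}
\tanh t(e^{i\theta})=\frac{\sin\theta\sin\phi}{1+\cos\theta\cos\phi},\qquad\tanh\tau(e^{i\theta})=\cos\theta.
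\end{equation}
In particular, $t$ and $\tau$ have symmetric distributions. For $0<c<1$, the condition $\tanh t>c$ reads $\sin\phi\sin\theta-c\cos\phi\cos\theta>c$. The left-hand side is a sinusoid of amplitude at most $1$, so this condition defines a set whose measure is at most that of $\{\cos\theta>c\}$. Hence $\lambda(|t|>s)\leq\lambda(|\tau|>s)$ for all $s>0$. The result follows because $\Psi(s)+\Psi(-s)$ is non-decreasing for $s\geq0$.
\end{proof}

We will also need one particular mean as a function of $\phi\in[0,\pi]$. By \eqref{eq:tanh},
\[J(\phi):=\int_\TT\log\max\left\{|1+e^{-i\phi}z|,|1+e^{i\phi}z|\right\}d\lambda=\frac1\pi\int_0^\pi\log\left(2\cos\frac{\theta-\phi}2\right)d\theta.\]
We have $J'(\phi)=\frac1\pi\log\cot\frac\phi2$, so $J$ is strictly concave, with its maximum at $\frac\pi2$. Write $t^+=\max\{t,0\}$. Applying Jensen's formula to the variable $y$ in \eqref{eq:delta}, we obtain
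\begin{equation}\label{eq:J}
J\left(\frac\pi2\right)=\int_\TT\tau^+\,d\lambda=\log\delta.
\end{equation}

The remaining result concerns the de la Vall\'ee Poussin kernel. Let $n=2N$, identify $\TT$ with $\R/2\pi\Z$, and set
\[V(\theta):=\binom{2N}N^{-1}\left(2\cos\frac\theta2\right)^{2N},\qquad V*\nu(\theta):=\int_\TT V(\theta-t)\,d\nu(t)\]
for a real measure $\nu$. Notice that $V*\lambda=1$. A function $h$ is identified with the measure $h\lambda$, and zeros are counted over one period, with multiplicity. The following is the variation diminishing property of P\'olya and Schoenberg \cite{PS}. We include a proof of the form that we need.

\begin{lem}\label{lem:PS}
Let $s\leq n$ be even, and let $t_1,\dots,t_s\in\R$, not necessarily distinct. Suppose that the measure $\prod_{i=1}^s\sin\frac{t-t_i}2\,d\nu(t)$ has constant sign, and that its support contains at least two points. Then $V*\nu$ has at most $s$ zeros.
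\end{lem}
\begin{proof}
For $0\leq j\leq s$, let
\[P_j(\theta)=\int_{[0,2\pi)}\cos^{n-j}\frac{\theta-t}2\,\prod_{i=1}^j\sin\frac{t-t_i}2\,d\nu(t).\]
The function $P_0$ is a positive multiple of $V*\nu$. The function $P_s$ has no zeros, by the hypothesis and because $n-s$ is even. For $j<s$, the substitution $x=\tan\frac{\theta-t_{j+1}}2$ gives
\[\cos\frac{\theta-t}2=\cos\frac{\theta-t_{j+1}}2\left(\cos\frac{t-t_{j+1}}2+x\sin\frac{t-t_{j+1}}2\right).\]
Hence there is a real polynomial $q$ of degree at most $n-j$ such that
\[P_j(\theta)=q(x)\cos^{n-j}\frac{\theta-t_{j+1}}2,\qquad P_{j+1}(\theta)=\frac{q'(x)}{n-j}\cos^{n-j-1}\frac{\theta-t_{j+1}}2.\]
Suppose that $P_{j+1}\not\equiv0$, so that $q$ is not constant. If $q$ and $q'$ have $k$ and $k'$ non-real zeros respectively, then $P_j$ has $n-j-k$ zeros and $P_{j+1}$ has $n-j-1-k'$ zeros. Rolle's theorem gives $k'\leq k$. Thus $P_j$ has at most one more zero than $P_{j+1}$, and we conclude by descending induction on $j$.
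\end{proof}

In particular, suppose that $\nu$ is either a non-zero real analytic function, or a non-zero finitely supported measure of total mass zero. If $\nu$ changes sign $s\leq n$ times around the circle, we may place the $t_i$ at the sign changes (between the atoms, in the second case), and we find that $V*\nu$ has at most $s$ zeros.

\section{Sharp bounds in one variable}\label{sec:one}

\subsection{The Mahler measure of $f+g$}

We begin with the case of two summands.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a=M(f)$ and $b=M(g)$. We may assume that $a,b>0$. For $n=1$, inequality \eqref{eq:main} and the equality for \eqref{eq:extremal} follow from $M(c_0+c_1z)=\max\{|c_0|,|c_1|\}$, so let $n\geq2$.

We first suppose that
\begin{equation}\label{eq:unimodular}
f=f(0)\prod_{j=1}^n(1+\xi_jz),\qquad g=g(0)\prod_{j=1}^n(1+\eta_jz),\qquad|\xi_j|=|\eta_j|=1.
\end{equation}
If $\xi_j\neq\eta_j$, the function $\frac{1+\xi_jz}{1+\eta_jz}$ maps $\D$ onto a half-plane that contains $1$ and has $0$ on its boundary. Thus there is $\psi_j\in(-\frac\pi2,\frac\pi2)$ such that
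\[X_j(z):=e^{i\psi_j}\frac{1+\xi_jz}{1+\eta_jz}\]
maps $\D$ onto the right half-plane. If $\xi_j=\eta_j$, we take $\psi_j=0$ and $X_j=1$. Using principal branches, we define
\[X:=X_1^{1/n}\cdots X_n^{1/n}.\]
Then $\re X>0$ on $\D$, and $X(0)=e^{i\psi}$ with $|\psi|<\frac\pi2$. Outside a finite subset of $\TT$, the function $X$ extends continuously to the boundary. With $A=a^{1/n}$ and $B=b^{1/n}$, we have $f/g=-\overline w(AX/B)^n$ for a constant $w\in\TT$. Therefore,
\begin{equation}\label{eq:split}
|f+g|=\frac{|g|}b\prod_{\omega^n=w}|AX-B\omega|.
\end{equation}

Let $k$ be the number of roots $\omega$ with argument in $[-\frac\pi2,\frac\pi2)$, so that $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. For some $\gamma$ with $|\gamma|\leq\frac\pi2$, these roots are $e^{i(\gamma+\phi)}$ with $\phi\in\Theta_k$, and the other roots are $-e^{i(\gamma+\phi)}$ with $\phi\in\Theta_{n-k}$. Put $\omega^*=\overline\omega$ for the first group and $\omega^*=-\omega$ for the second group. For the first group,
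\begin{equation}\label{eq:reflect}
|AX+B\omega^*|^2-|AX-B\omega|^2=4AB\re X\re\omega\geq0,
\end{equation}
while this difference vanishes for the second group. In both cases $AX+B\omega^*$ has positive real part on $\D$. Its logarithm has bounded imaginary part, so it belongs to the Hardy space $H^2$, and its mean over $\TT$ equals its value at $0$. We integrate the logarithm of \eqref{eq:split} and apply Lemma \ref{lem:progression} to obtain
\begin{equation}\label{eq:chain}
M(f+g)\leq\prod_{\phi\in\Theta_k}\left|Ae^{i(\psi+\gamma)}+Be^{i\phi}\right|\prod_{\phi\in\Theta_{n-k}}\left|Ae^{i(\psi-\gamma)}+Be^{i\phi}\right|\leq K_n(a,b).
\end{equation}

The second inequality in \eqref{eq:chain} is an equality exactly when $\psi=\gamma=0$. In that case $w=(-1)^{k+1}$, and the roots in the first group have positive real part. By \eqref{eq:reflect}, the first inequality is then an equality exactly when $\re X=0$ almost everywhere on $\TT$. Since $\arg X$ is the average of the numbers $\arg X_j\in[-\frac\pi2,\frac\pi2]$, this forces $\arg X_j=\arg X$ almost everywhere on $\TT$, and hence on $\D$. As $|X_j(0)|=|X(0)|$, we get $X_j=X$ for all $j$. Thus $X$ is a M\"obius map of $\D$ onto the right half-plane with $X(0)=1$, that is, $X=\frac{1+\xi z}{1-\xi z}$ with $|\xi|=1$. This gives \eqref{eq:extremal}. Conversely, the pair \eqref{eq:extremal} has this $X$ and $w=(-1)^{k+1}$, so $\psi=\gamma=0$ and equality holds.

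For general $f$ and $g$, we factor both polynomials as in \eqref{eq:factor}. This produces $2n$ parameters in $\overline\D$, which can be varied without changing $M(f)$ or $M(g)$. As a function of any one parameter $\xi$, the quantity $\m(f+g)$ has the form $\m(P+\xi Q)$ with $Q\neq0$, and so it is subharmonic on $\C$. By the maximum principle, we can move the parameters to $\TT$, one at a time, without decreasing $\m(f+g)$. We arrive at a pair of the form \eqref{eq:unimodular}, and \eqref{eq:main} follows.

Suppose that equality holds and that some parameter lies in $\D$. Then $\m(f+g)$ keeps its maximal value throughout the process. In the last move, the subharmonic function attains its maximum over $\overline\D$ at an interior point, so it is constant on $\overline\D$. The last parameter can therefore be placed anywhere on $\TT$ while preserving equality. Since $n\geq2$, this contradicts the description \eqref{eq:extremal} of the extremal pairs of the form \eqref{eq:unimodular}.

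By \eqref{eq:means}, we have $K_n(a,b)\leq\frac12K_n(1,1)(a+b)$, with equality for $a=b$. Hence $\kappa_n=\frac12K_n(1,1)$ for all $n\geq1$. The product formulas follow from $|1+e^{i\phi}|=2\cos\frac\phi2$, together with $\Theta_N\cup\Theta_{N+1}=\{j\pi/n:|j|\leq N\}$ for $n=2N+1$.

Finally, let $p=1$ for $n$ even and $p=2$ for $n$ odd, and define the convex Lipschitz function
\[\Lambda_p(t):=\frac1p\log\left(1+e^{pt}\right)=t^++\frac1p\log\left(1+e^{-p|t|}\right).\]
Since $\frac{1-z}{1+z}=-i\tan\frac\theta2$ for $z=e^{i\theta}$, the quotient of the polynomials \eqref{eq:extremal} is non-negative on $\TT$ if $p=1$, and purely imaginary if $p=2$. Thus $|f+g|^p=|f|^p+|g|^p$ on $\TT$ for these polynomials, and
\begin{equation}\label{eq:Kintegral}
\log K_n(a,b)=\log b+\int_\TT\Lambda_p\left(\log\frac ab+n\tau\right)d\lambda.
\end{equation}
Taking $a=b=1$, and using \eqref{eq:J} and dominated convergence, we conclude that $\log(2\kappa_n)-n\log\delta\to0$.
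\end{proof}

\subsection{The Mahler measure of the differences $f_h-f_k$}

The zeros of an extremal pair are antipodal, and three points cannot be pairwise antipodal. This leads us to triangle-free graphs. We will use the theorem of Motzkin and Straus \cite{MS}: if a triangle-free graph with edge set $\mathcal E$ has vertex weights $a_1,\dots,a_r\geq0$ with sum $1$, then $\sum_{\{h,k\}\in\mathcal E}a_ha_k\leq\frac14$. Equal weights give Mantel's bound $|\mathcal E|\leq\lfloor r^2/4\rfloor$. A well-known application of the Cauchy--Schwarz inequality then yields
\begin{equation}\label{eq:graph}
\sum_{\{h,k\}\in\mathcal E}\sqrt{a_ha_k}\leq\frac12\sqrt{\lfloor r^2/4\rfloor}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:differences}]
The upper bound $2(r-1)\kappa_n$ follows by summing \eqref{eq:triangle} over the pairs $h\neq k$. For the lower bound, let $s=\lfloor r/2\rfloor$ and $t=\lceil r/2\rceil$, and choose $f,g$ as in \eqref{eq:extremal} with $a=\frac1{2s}$ and $b=\frac1{2t}$. Taking $s$ copies of $f$ and $t$ copies of $-g$, we find from \eqref{eq:means} that
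\[C(n,r)\geq2st\,K_n(a,b)\geq2\sqrt{st}\,\kappa_n=2\sqrt{\lfloor r^2/4\rfloor}\,\kappa_n.\]

It remains to show that this is asymptotically exact. Let $a_h=M(f_h)$, normalized so that $\sum_h a_h=1$, and let $\rho=e^{J(\pi/3)}$. By \eqref{eq:J} and the strict concavity of $J$, we have $1<\rho<\delta$. We join $h$ and $k$ by an edge if $M(f_h-f_k)>\rho^n$. A vertex with $f_h=0$ is isolated.

We claim that the graph has no triangle. Indeed, let $f_1,f_2,f_3$ be non-zero. Since $a_h+a_k\leq1$ for $h\neq k$, formula \eqref{eq:sigma} gives, on $\TT$,
\[\log|f_h-f_k|\leq n\iint\log\max\{|1+\xi z|,|1+\eta z|\}\,d\sigma_{f_h}(\xi)\,d\sigma_{f_k}(\eta).\]
Three points of $\TT$ cut it into arcs of lengths $2\phi_1,2\phi_2,2\phi_3$ with $\phi_1+\phi_2+\phi_3=\pi$, and $J(\phi_1)+J(\phi_2)+J(\phi_3)\leq3\log\rho$ by concavity. Integrating with respect to $\sigma_{f_1}\times\sigma_{f_2}\times\sigma_{f_3}$, we obtain
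\[M(f_1-f_2)M(f_2-f_3)M(f_3-f_1)\leq\rho^{3n},\]
which proves the claim.

On each edge, \eqref{eq:main} and \eqref{eq:means} give
\[M(f_h-f_k)\leq2\kappa_n\mathcal A_n(a_h,a_k)=2\kappa_n\left(\sqrt{a_ha_k}+o(1)\right),\]
uniformly in the weights. Each edge is counted twice in the definition of $C(n,r)$, so \eqref{eq:graph} leads to
\[C(n,r)\leq\left(2\sqrt{\lfloor r^2/4\rfloor}+o(1)\right)\kappa_n+r^2\rho^n.\]
Since $\kappa_n\sim\frac12\delta^n$ and $\rho<\delta$, the result follows.
\end{proof}

\subsection{The Mahler measure of $f_1+\dots+f_r$}

For Theorem \ref{thm:many} we must first solve an extremal problem for the kernel $V$. It is related to the optimality of the rectangle formula for classes of convolutions with variation diminishing kernels, proved by Nguyen Thi Thieu Hoa \cite{Hoa}, and counting zeros is a standard method in that subject. Let $\mu_r$ denote the probability measure with equal atoms at the $r$th roots of unity.

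\begin{prop}\label{prop:spacing}
Let $n=2N$ and $r\geq2$. Among the probability measures on $\TT$ supported on at most $r$ points, $\mu_r$ maximizes $\int_\TT\log(V*\mu)\,d\lambda$.
\end{prop}
\begin{proof}
The integral is at most $0$ by Jensen's inequality. If $r>N$, then $V*\mu_r=1$ and we are done, so we assume that $r\leq N$.

For a probability measure $\mu$ supported on exactly $s$ points $\theta_1,\dots,\theta_s$, with $2\leq s\leq N$, set
\[T=V*\mu>0,\qquad E=V*(1/T).\]
Since $V$ is even, $\int E\,d\mu=1$. We call $\mu$ \emph{critical} if $E(\theta_j)=1$ and $E'(\theta_j)=0$ for all $j$. By symmetry, every rotation of $\mu_r$ is critical.

We claim that, for a critical measure,
\begin{equation}\label{eq:E}
E(\theta)>1\qquad\text{for }\theta\notin\{\theta_1,\dots,\theta_s\}.
\end{equation}
The measure $\prod_j\sin^2\frac{t-\theta_j}2\,d(\mu-\lambda)(t)$ is negative, so Lemma \ref{lem:PS} shows that $T-1$ has at most $2s$ zeros. A second application shows that $E-1=V*(1/T-1)$ has at most $2s$ zeros. Hence $E-1$ has exactly a double zero at each $\theta_j$, and no other zeros, and so it does not change sign. Since $T$ is not constant and has mean $1$, we have $\int E\,d\lambda=\int(1/T)\,d\lambda>1$. This proves \eqref{eq:E}.

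A maximizer $\mu$ exists by compactness and upper semicontinuity. It is not a single atom, since averaging that atom with a different one would increase the integral, by the strict concavity of the logarithm. If $\mu$ has mass $a_j>0$ at $\theta_j$, the derivatives of the integral with respect to $a_j$ and $\theta_j$ are $E(\theta_j)$ and $a_jE'(\theta_j)$. Thus $E'(\theta_j)=0$ and the values $E(\theta_j)$ coincide, which means that $\mu$ is critical. Moreover, $\mu$ has exactly $r$ atoms. Otherwise we could transfer a fraction $\varepsilon$ of its mass to a new point $\theta$, and the derivative at $\varepsilon=0$ would be $E(\theta)-1>0$.

Suppose that $\mu$ is not a rotation of $\mu_r$. Let $\mu^*$ be any rotation of $\mu_r$, with corresponding functions $T^*$ and $E^*$. Let $S\leq2r\leq n$ be the number of sign changes of $\nu=\mu-\mu^*$. By Lemma \ref{lem:PS}, the function $T-T^*$ has at most $S$ zeros, and therefore so does
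\[D:=E^*-E=V*\left(\frac{T-T^*}{TT^*}\right).\]
At a common atom of $\mu$ and $\mu^*$, the function $D$ vanishes to order at least two. At any other atom of either measure, \eqref{eq:E} shows that $D$ is non-zero and has the same sign as $\nu$.

If all the atoms were common, $D$ would have at least $2r$ zeros while $S\leq r$, which is impossible. Hence the atoms that are not common divide the circle into arcs. Consider one such arc, with $\ell$ common atoms in its interior. Put $c=1$ if $\nu$ has opposite signs at its endpoints, and $c=0$ otherwise. The number of zeros of $D$ on the arc is at least $2\ell$ and has the parity of $c$, so it is at least $2\ell+c$. The number of sign changes of $\nu$ along the arc is $c$ if $\ell=0$, and is at most $\ell+1$ in general. Thus there are at least as many zeros as sign changes on each arc, and strictly more if $\ell+c\geq2$. Since $D$ has at most $S$ zeros, we conclude that
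\begin{equation}\label{eq:arcs}
\ell+c\leq1\qquad\text{on every arc}.
\end{equation}

We now choose the rotation. If two consecutive atoms of $\mu$ are at distance $2\pi/r$, we make both of them atoms of $\mu^*$, and we obtain an arc with $\ell\geq2$. Otherwise, some atom of $\mu$ separates a gap shorter than $2\pi/r$ from a gap longer than $2\pi/r$, and we make it an atom of $\mu^*$. The next atom on the short side belongs only to $\mu$, and the next atom on the long side belongs only to $\mu^*$, so we obtain an arc with $\ell=c=1$. Both cases contradict \eqref{eq:arcs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
For $n\geq0$, let
\[S_n:=\sup\exp\int_\TT\log\Bigg(\sum_{j=1}^ra_j|1+\xi_jz|^n\Bigg)d\lambda,\]
the supremum being over $\xi_j\in\TT$ and $a_j\geq0$ with $\sum_j a_j=1$. The function $(u_j)\mapsto\log\sum_j a_je^{u_j}$ is convex. We apply $|\sum_j f_j|\leq\sum_j|f_j|$, formula \eqref{eq:sigma} for the non-zero $f_j$, and Jensen's inequality for the product of the measures $\sigma_{f_j}$. This gives $\kappa_{n,r}\leq S_n$.

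Let $n=2N$ and $\zeta=e^{2\pi i/r}$. By Proposition \ref{prop:spacing}, the supremum $S_n$ is attained at $a_j=1/r$ and $\xi_j=\zeta^j$. The polynomials $f_j=\frac1r\zeta^{-jN}(1+\zeta^jz)^n$ have measure $1/r$, and on $\TT$ they satisfy
\[\sum_{k\equiv N\ (\mathrm{mod}\ r)}\binom nkz^k=\sum_{j=1}^rf_j=\frac{z^N}r\sum_{j=1}^r|1+\zeta^jz|^n.\]
Hence $\kappa_{n,r}=S_n$, and \eqref{eq:many} holds. Put $H(z)=\max_j|1+\zeta^jz|$, so that $\int\log H\,d\lambda=\log\delta_r$. By dominated convergence, as $n\to\infty$ through even integers,
\[\log(r\kappa_{n,r})-n\log\delta_r=\int_\TT\log\sum_{j=1}^r\left(\frac{|1+\zeta^jz|}{H(z)}\right)^nd\lambda\longrightarrow0.\]

For $n$ odd, the Cauchy--Schwarz inequality gives $S_n^2\leq S_{n-1}S_{n+1}$, which is the stated upper bound. For the lower bound, Jensen's formula shows that the mean of $\log|\sum_j y_jc_j|$ over $y\in\TT^r$ is at least $\max_j\log|c_j|$. Therefore the mean of $\m\big(\sum_j y_j(1+\zeta^jz)^n\big)$ is at least $n\log\delta_r$, and $r\kappa_{n,r}\geq\delta_r^n$. These two bounds extend the asymptotic formula to odd $n$.
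\end{proof}

\section{The multivariable version of the triangle inequality}\label{sec:multi}

\subsection{The extremal polynomials}

We apply Theorem \ref{thm:main} in one variable, and Lemma \ref{lem:convex} in each of the others.

\begin{proof}[Proof of Theorem \ref{thm:multi}, except for \eqref{eq:multibounds}]
We may assume that $a=M(f)$ and $b=M(g)$ are positive, and that $n_d$ is odd if $p=2$. For $0\leq j\leq d$, define
\begin{align*}
T_j(z_1,\dots,z_j)&=\int_{\TT^{d-j}}\log|f/g|\,d\lambda(z_{j+1},\dots,z_d),\\
\Phi_j(t)&=\int_{\TT^{d-j}}\Lambda_p\Big(t+\sum_{k>j}n_k\tau(z_k)\Big)\,d\lambda(z_{j+1},\dots,z_d).
\end{align*}
The functions $T_j$ are integrable, and the functions $\Phi_j$ are convex and Lipschitz. For almost every choice of $d-1$ of the variables, $f$ and $g$ are non-zero polynomials in the remaining one. Applying \eqref{eq:main} and \eqref{eq:Kintegral} in the variable $z_d$, and integrating over the other variables, we get
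\begin{equation}\label{eq:last}
\m(f+g)\leq\log b+\int_{\TT^{d-1}}\Phi_{d-1}(T_{d-1})\,d\lambda.
\end{equation}

Let $1\leq j<d$, fix $z_1,\dots,z_{j-1}$ outside a null set, and write $y=(z_{j+1},\dots,z_d)$. The function $R(y)=\int_\TT\log|f/g|\,d\lambda(z_j)$ has mean $T_{j-1}$, so
\[T_j=\int_{\TT^{d-j}}\big(T_{j-1}-R(y)+\log|f/g|\big)\,d\lambda(y).\]
Jensen's inequality in $y$, followed by Lemma \ref{lem:convex} in $z_j$, gives
\begin{align*}
\int_\TT\Phi_j(T_j)\,d\lambda(z_j)&\leq\int_{\TT^{d-j}}\int_\TT\Phi_j\big(T_{j-1}-R(y)+\log|f/g|\big)\,d\lambda(z_j)\,d\lambda(y)\\
&\leq\int_\TT\Phi_j(T_{j-1}+n_j\tau)\,d\lambda=\Phi_{j-1}(T_{j-1}).
\end{align*}
Using this repeatedly in \eqref{eq:last}, we obtain $\m(f+g)\leq\log b+\Phi_0(\log(a/b))$.

On the torus we have $G/F=i^{p-1}\prod_j\tan^{n_j}(\theta_j/2)$, where $z_j=e^{i\theta_j}$. Hence $|aF+bG|^p=|aF|^p+|bG|^p$, and
\begin{equation}\label{eq:FG}
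\m(aF+bG)=\log b+\Phi_0\left(\log\frac ab\right).
\end{equation}
This proves \eqref{eq:multi}.

Next, put $u=\prod_{j<d}|1+z_j|^{n_j}$ and $v=\prod_{j<d}|1-z_j|^{n_j}$. By \eqref{eq:Kintegral} and \eqref{eq:FG},
\[\m(aF+bG)=\int_{\TT^{d-1}}\log K_{n_d}(au,bv)\,d\lambda.\]
Changing the signs of all the variables interchanges $u$ and $v$. We average the two resulting integrals and apply \eqref{eq:swap} to find that
\[M(aF+bG)\leq\mathcal A_{n_d}(a,b)M(F+G)\leq\frac{a+b}2M(F+G).\]
Since $M(F)=M(G)=1$, we conclude that $\kappa(\n)=\frac12M(F+G)$.
\end{proof}

\subsection{The growth of the constant}

Let $Y=\sum_j n_j\tau(z_j)$. Formula \eqref{eq:FG} gives
\begin{equation}\label{eq:growth}
\log\big(2\kappa(\n)\big)=\int_{\TT^d}Y^+\,d\lambda+\frac1p\int_{\TT^d}\log\left(1+e^{-p|Y|}\right)d\lambda,
\end{equation}
where the last term lies between $0$ and $\log2$.

\begin{proof}[Proof of \eqref{eq:multibounds}]
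By \eqref{eq:tanh}, the distribution of $\tau$ has density $1/(\pi\cosh t)$, whose Fourier transform is $1/\cosh(\pi s/2)$. Since $Y$ is symmetric and $|y|=\frac2\pi\int_0^\infty(1-\cos sy)s^{-2}ds$, we have
\[\int_{\TT^d}Y^+\,d\lambda=\frac1\pi\int_0^\infty\Bigg(1-\prod_{j=1}^d\frac1{\cosh(\pi n_js/2)}\Bigg)\frac{ds}{s^2}.\]
The expansion $\cosh x=\prod_{k\geq1}\big(1+\frac{4x^2}{(2k-1)^2\pi^2}\big)$ shows that
\[\cosh\left(\frac{\pi\|\n\|s}2\right)\leq\prod_{j=1}^d\cosh\left(\frac{\pi n_js}2\right)\leq\exp\left(\frac{\pi^2\|\n\|^2s^2}8\right).\]
We substitute these bounds, and use \eqref{eq:J} and $\int_0^\infty(1-e^{-cs^2})s^{-2}ds=\sqrt{\pi c}$, to obtain
\[\|\n\|\log\delta\leq\int_{\TT^d}Y^+\,d\lambda\leq\sqrt{\pi/8}\,\|\n\|.\]
Together with \eqref{eq:growth}, this completes the proof.
\end{proof}

For fixed $d$ and $n\to\infty$, dominated convergence in \eqref{eq:growth} and Jensen's formula give
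\[\kappa(n,\dots,n)\sim\frac12\,M\Bigg(y+\prod_{j=1}^d\frac{1-z_j}{1+z_j}\Bigg)^n.\]
The Mahler measures on the right-hand side were evaluated by Lal\'in \cite{Lalin} in terms of values of $\zeta(s)$ and $L(\chi_{-4},s)$. For example, $\kappa(n,n)\sim\frac12\exp\left(7\zeta(3)n/\pi^2\right)$.

\section{Conclusion}

For two summands, the best constant in the triangle inequality is now known for all partial degrees and in any number of variables, and it is attained by polynomials built from powers of $1+z_j$ and $1-z_j$.

For $r\geq3$, we have determined $C(n,r)$, and $\kappa_{n,r}$ in odd degree, only asymptotically. In the second case the difficulty is that the polynomials $(1+\zeta^jz)^n$ cannot be given a common argument on the whole circle when $n$ is odd, so the pointwise triangle inequality is no longer sharp. By Theorem \ref{thm:main}, formula \eqref{eq:many} remains true for $r=2$ and $n$ odd if $n/2$ is replaced by $\lfloor n/2\rfloor$. We do not know whether the same holds for every $r$.

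Our multivariable result is stated in terms of the partial degrees. It would be interesting to find the best constant when the total degree is bounded instead and the number of variables is unrestricted.

\end{document}
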